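\documentclass[twoside]{article}

\usepackage{a4wide, amsmath, amssymb, mathptmx, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{conjecture}[theorem]{\sc Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

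\begin{document}

\title{A short proof of Langer's theorem\\ on Chern classes of rank $2$ flat bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming the Bloch--Beilinson conjecture for polydisk Shimura stacks, Langer proved that
the Chow class $4c_2-c_1^2$ is torsion of bounded order in every irreducible family of rank
$2$ flat bundles that has a member with large monodromy. We give a shorter proof, which uses
neither secondary characteristic classes nor differential Galois groups. It also shows,
without any conjecture, that this class is constant in such a family.
\end{abstract}

\section*{Introduction}

The rational Chern classes of a flat vector bundle on a smooth complex projective variety
vanish in Betti cohomology. From the second one on, they also vanish in Deligne cohomology,
as was predicted by Bloch \cite{Bl2} and proved by Reznikov \cite{Re}. Much less is known in
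Chow groups. For a rank $2$ bundle $V$ consider the discriminant
$$\Delta(V)=4c_2(V)-c_1(V)^2 .$$
For a sum of two flat line bundles this class can have infinite order
\cite[Example 2.11]{La}. According to the following theorem of Langer
\cite[Theorem 0.1]{La}, large monodromy should rule this out, even after a deformation.

\begin{theorem}\label{main}
Consider a family $(V_s,\nabla_s)$ of rank $2$ flat bundles on a smooth complex projective
variety $X$, parametrized by an irreducible complex variety $S$. Suppose that the Zariski
closure of the monodromy group of one member $(V_{s_0},\nabla_{s_0})$, $s_0\in S(\CC)$,
contains $\SL(2,\CC)$. Then the Bloch--Beilinson conjecture for polydisk Shimura stacks
(Conjecture \ref{BB}) implies that a single integer $N>0$ annihilates all the classes
$\Delta(V_s)\in\CH^2(X)$, $s\in S(\CC)$.
\end{theorem}

The aim of this note is to give a simpler proof. It covers the quasi-projective version
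\cite[Theorem 2.10]{La} as well (see Theorem \ref{families}). It also shows that for $N$ one
can take the order of $\Delta(V_{s_0})$, because of the following by-product.

\begin{theorem}\label{main2}
For a family as in Theorem \ref{main} we have $\Delta(V_s)=\Delta(V_{s_0})$ in $\CH^2(X)$
for all $s\in S(\CC)$, whether or not Conjecture \ref{BB} holds.
\end{theorem}

Like Langer, we use the classification of rank $2$ representations by Corlette and Simpson
\cite{CS}. It makes no assertion about cycles, and its role is to connect an arbitrary $X$
with the stacks that appear in the hypothesis. Two problems then remain, and we treat both
differently from \cite{La}.

The first is to show that the discriminant of a tautological bundle on a Shimura stack
vanishes in rational Deligne cohomology, so that the conjecture applies to it. For this Langer proves a
rank $2$ quasi-projective analogue of Reznikov's theorem \cite[Theorem 2.4]{La}. He uses
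Cheeger--Simons classes, their comparison with Deligne classes \cite{DHZ}, the torsion
theorem of Corlette and Esnault \cite{CE}, and a second application of \cite{CS}. Instead,
we enlarge the totally real field that defines the stack. The tautological bundle is then
pulled back from a Shimura stack of dimension at least $4$, and such a stack has $H^3=0$.
So there is no secondary invariant to compute, and Chern--Weil theory suffices.

The second problem is to pass from one bundle to a family. Monodromy groups do not vary
constructibly, so Langer works at the generic point of $S$, using base change for Tannakian
groups and Gabber's specialization theorem. We observe that large monodromy is detected by
the trace of one loop, which is a holomorphic function of the parameter. On a curve through
$s_0$ the exceptional parameters are therefore countable, and this is all that the usual
spreading argument requires.

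\medskip

Several of the ideas come from earlier work. Passing to a larger Shimura variety in order
to kill odd cohomology is the ``embedding trick'' of Yuan, Zhang and Zhang \cite{YZZ}, which
Kudla \cite{Ku} combined with the Bloch--Beilinson conjecture. They enlarge a quadratic
space, whereas we enlarge the field so as to stay among polydisk quotients. Esnault and
Harris \cite[Section 2]{EH} treat Deligne classes on projective Shimura varieties in a
related way, using the vanishing of a Hecke eigenspace in odd cohomology. The vanishing of
$H^3$ is due to Matsushima and Shimura \cite{MS} in the compact case and to Harder \cite{Ha}
in the non-compact case. It is the easy part of their results, and we include a proof. The
spreading argument is that of Bloch and Srinivas \cite{Bl,BS} (compare
\cite[Lemma 2.8]{La}), and our use of the divisibility of Jacobians is familiar from
rigidity theorems such as \cite{Le}.

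\medskip

Section 1 contains three lemmas and recalls the Shimura stacks. Section 2 treats in turn the
tautological bundles, a single representation, and families.

\subsection*{Notation}

Varieties are irreducible and, unless stated otherwise, complex. From now on $X$ is a smooth
quasi-projective variety and $\pi_1(X)$ is its topological fundamental group. A
\emph{family of flat bundles} on $X$ parametrized by $S$ is an algebraic vector bundle on
$X\times S$ with an integrable connection relative to $S$.

For a representation $\rho$ of $\pi_1(X)$ we write $V_\rho$ for the algebraic flat bundle
with regular singularities and monodromy $\rho$. Its formation commutes with pull-backs and
tensor products, and Gauss--Manin connections have regular singularities
\cite[Chapter II]{De}. We say that $\rho$ is \emph{quasi-unipotent at infinity} if small
loops around the boundary components of a normal crossing compactification act with
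eigenvalues that are roots of unity. This property passes to finite \'etale covers. For
projective $X$ the conditions at infinity are empty.

A representation in $\GL(2,\CC)$ is \emph{big} if the Zariski closure of its image contains
$\SL(2,\CC)$.

The class $\Delta(V)$ does not change when $V$ is tensored with a line bundle. By the
projection formula, pull-back to a finite \'etale cover is injective on rational Chow groups.

\section{Preliminaries}

\subsection{Monodromy in families}

The following elementary criterion makes explicit, in rank $2$, the known fact that Zariski
density is an open condition \cite[Proposition 8.2]{AB}.

\begin{lemma}\label{trace}
A representation $\rho:\pi\to\GL(2,\CC)$ is big if and only if
$\Tr\rho([a^{60},b^{60}])\ne 2$ for some $a,b\in\pi$.
\end{lemma}

\begin{proof}
Let $H$ be the Zariski closure of $\rho(\pi)$. If the identity $\Tr[g^{60},h^{60}]=2$ holds
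on $\rho(\pi)$, then it holds on $H$. It fails for
$g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$h=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, so $\rho$ is not big.

Conversely, suppose that $\rho$ is not big. The image of $H$ in $\PGL(2,\CC)$ is a proper
algebraic subgroup, since otherwise $[H,H]=\SL(2,\CC)$. Such a subgroup fixes a point of
$\PP^1$, or preserves a pair of points, or is one of the groups $A_4$, $S_4$, $A_5$, whose
exponents divide $60$. In each case the $60$-th powers of the elements of $H$ have a common
eigenvector, so their commutators are unipotent.
\end{proof}

\begin{corollary}\label{countable}
Consider a family of rank $2$ flat bundles on $X$ parametrized by a smooth curve $T$. If the
monodromy representation $\rho_t$ is big for one $t\in T(\CC)$, then it is big for all but
countably many $t$.
\end{corollary}

\begin{proof}
Choose $a,b$ as in Lemma \ref{trace} for the given member. Solutions of linear differential
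equations depend holomorphically on parameters, so $t\mapsto\Tr\rho_t([a^{60},b^{60}])-2$ is
a non-zero holomorphic function on a connected Riemann surface. It has at most countably many zeros.
\end{proof}

\subsection{Cycles in families}

\begin{lemma}\label{spread}
Let $T$ be a smooth variety and let $Z\in\CH^2(X\times T)$. Suppose that the points
$t\in T(\CC)$ for which $Z_t\in\CH^2(X)$ is torsion are not contained in a countable union
of proper closed subvarieties.
\begin{enumerate}
\item There exist an integer $N>0$ and a dense open $U\subset T$ with $NZ|_{X\times U}=0$.
\item If $T$ is a curve, then $Z_t$ does not depend on $t\in T(\CC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose models $X_0,T_0,Z_0$ over a countable algebraically closed field $k\subset\CC$, and
set $K=k(T_0)$. Since $T_0$ has only countably many closed subvarieties, some $t$ with $Z_t$
torsion lies over its generic point. This gives an embedding $K\subset\CC$, under which
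$Z_t$ is the base change of the generic fibre of $Z_0$. The kernel of
$\CH^2(X_{0,K})\to\CH^2(X)$ is torsion, and
$\CH^2(X_{0,K})=\varinjlim\CH^2(X_0\times U_0)$, where $U_0$ runs over the dense open subsets
of $T_0$ (see \cite[Appendix to Lecture 1]{Bl}). This proves (1).

For (2), we replace $T$ by its smooth completion and extend $Z$ by taking closures. By (1)
and the localization sequence, $NZ=\sum z_j\times\{t_j\}$ with $z_j\in\CH^1(X)$. Such a class
restricts to zero on every fibre, because the line bundles $\cO(X\times\{t_j\})$ are trivial
on every fibre. So $N$ annihilates the homomorphism
$$\CH_0(T)\to\CH^2(X),\qquad [t]\mapsto Z_t,$$
defined by the correspondence $Z$. The Jacobian of $T$ is a divisible group, so this
homomorphism vanishes on every difference $[t]-[t']$.
\end{proof}

\subsection{Polydisk Shimura stacks}

We recall the stacks of \cite[Section 9]{CS}; see also \cite{Sh}. Let $L$ be a totally
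imaginary quadratic extension of a totally real number field $F$. Let $P$ be a projective
$\cO_L$-module of rank $2$ and $\Phi$ a non-degenerate skew-hermitian form on $P_\QQ$.
Denote by $\Un(P,\Phi)$ the automorphism group of this pair, and by $n$ the number of real
places of $F$ at which $\sqrt{-1}\,\Phi$ is indefinite. The \emph{polydisk Shimura stack}
$\cM=\cM(P,\Phi)$ is a smooth Deligne--Mumford stack with analytification
$[\Un(P,\Phi)\backslash\HH^n]$, where $\HH$ is the upper half-plane.

This stack classifies polarized weight one variations of Hodge structure with an
$\cO_L$-action and with fibres isomorphic to $(P,\Phi)$. Equivalently, it classifies
abelian schemes with an $\cO_L$-action whose fibres have first homology $P$, polarized by (a
fixed integral multiple of) $\Tr_{L/\QQ}\Phi$. It is a connected component of a moduli stack
of polarized abelian varieties with $\cO_L$-action, so it is defined over $\Qbar$, together
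with its universal abelian scheme $A$ and the $\cO_L$-action.

Each embedding $\sigma:L\to\CC$ gives a \emph{tautological representation}
$P\otimes_{\cO_L,\sigma}\CC$ of $\pi_1(\cM)=\Un(P,\Phi)$. The associated rank $2$ flat bundle
$W_\sigma$ is the $\sigma$-eigenbundle in the first de Rham homology of $A/\cM$. In
particular, $W_\sigma$ is defined over $\Qbar$.

Let $\Gamma\subset\Un(P,\Phi)$ be the subgroup acting trivially on $P/3P$. It is torsion
free, and $M=\Gamma\backslash\HH^n$ is a smooth quasi-projective variety which is a finite
\'etale Galois cover of $\cM$. With rational coefficients, the Chow groups of $\cM$ and its
Betti and Deligne--Beilinson cohomology are the invariants of the covering group in the
corresponding groups of $M$.

The hypothesis of Theorem \ref{main} is the following statement \cite[Conjecture 2.6]{La}.
As usual in the Bloch--Beilinson conjecture, it concerns cycles defined over number fields.

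\begin{conjecture}\label{BB}
For every polydisk Shimura stack $\cM$ and every $i\ge1$, the cycle map embeds
$\CH^i(\cM_{\Qbar})_\QQ$ into $H^{2i}_\cD(\cM,\QQ(i))$.
\end{conjecture}

We use the classification of rank $2$ representations in the following form. The statement is
\cite[Theorem 2]{CS}, and the cover in (1) is provided by \cite[Lemmas 2.4 and 2.6]{CS}.

\begin{theorem}[Corlette--Simpson]\label{CS}
Let $\rho:\pi_1(X)\to\SL(2,\CC)$ have Zariski dense image and be quasi-unipotent at
infinity. Then at least one of the following holds.
\begin{enumerate}
\item $\rho$ is pulled back along a morphism from $X$ to a one-dimensional Deligne--Mumford
stack $Y$, which has a finite \'etale cover by a smooth curve $C$.
\item $\rho$ is the pull-back of a tautological representation along a morphism from $X$ to
a polydisk Shimura stack.
\end{enumerate}
\end{theorem}

\subsection{The third Betti number}

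Let $G$ be the special unitary group of $\Phi$. It is a form of $\SL(2)$ over $F$, which
gives $\SL(2,\RR)$ at $n$ real places and $\SU(2)$ at the others. The determinant of an
element of $\Gamma$ is a root of unity congruent to $1$ modulo $3$, hence equal to $1$.
So $\Gamma$ is a congruence subgroup of $G(F)$. For $n\ge2$ we recall three standard facts
about such groups (see \cite[Chapters 4 and 7]{PR} and \cite[Chapter I]{Fr}).

\begin{enumerate}
\item[(a)] With the product of the Poincar\'e metrics, $M$ is complete and has finite volume.
\item[(b)] By strong approximation, $\Gamma$ has dense image in the product of any $n-1$ of
the factors $\SL(2,\RR)$.
\item[(c)] Either $M$ is compact or it is a Hilbert modular variety, with $n=[F:\QQ]$. In the
latter case the complement of a compact set is a finite disjoint union of cusps
$\Gamma_\infty\backslash\{y_1\cdots y_n>c\}$, where $y_i=\operatorname{Im}z_i$. The group
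$\Gamma_\infty$ acts by maps $z_i\mapsto\varepsilon_iz_i+b_i$. It is an extension of a group
$E$ of totally positive units, of finite index in $\cO_F^*$, by a lattice of translations
$\Lambda\subset\RR^n$.
\end{enumerate}

\begin{lemma}[\cite{MS}, \cite{Ha}]\label{betti}
If $n\ge4$, then $H^3(M,\RR)=0$.
\end{lemma}

\begin{proof}
First we check that every class has a bounded representative. This is clear if $M$ is
compact, so consider a cusp. As an $E$-module, $H^j(\Lambda,\RR)$ is the sum of the characters
$\prod_{i\in I}\varepsilon_i^{-1}$ with $|I|=j$. For $0<j<n$ they are non-trivial by
Dirichlet's unit theorem, and an abelian group has no cohomology with coefficients in a
non-trivial character. Since $3<n$, the Hochschild--Serre spectral sequence shows that
$H^3(\Gamma_\infty,\RR)$ is a quotient of $H^3(E,\RR)=\bigwedge^3\Hom(E,\RR)$. So the third
cohomology of the cusp is spanned by products of the bounded forms $dy_i/y_i$. Using a
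cut-off function on each cusp, we can therefore change any closed $3$-form on $M$ by an exact
form to obtain a bounded form $\alpha$.

By (a), $\alpha$ is square integrable. Kodaira's decomposition \cite[\S 32]{dR} writes it as
an $L^2$ harmonic form $h$ plus an $L^2$ limit of differentials of compactly supported forms.
Then $\alpha-h$ pairs to zero with all compactly supported closed forms, so it is exact by
Poincar\'e duality. It remains to show that $h=0$.

The Laplacian of a product metric preserves the degree of a form along each factor. So we may
assume that $h$ has pure multidegree $(q_1,\dots,q_n)$, with $\sum q_i=3$. It is still closed,
as is every $L^2$ harmonic form on a complete manifold \cite[\S 35]{dR}. Since $n\ge4$, some
$q_k$ is zero. For a vector field $v$ on $\HH^n$ tangent to the $k$-th factor we have
$\iota_vh=0$ and $\iota_v\,dh=0$. Hence $h$ is pulled back from the product $\HH^{n-1}$ of the
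other factors. There it is invariant under $\Gamma$, and so under $\SL(2,\RR)^{n-1}$ by (b).
Every point of $\HH^{n-1}$ is fixed by an element of this group that acts as $-1$ on the
tangent space. Since $h$ has odd degree, $h=-h$ at every point.
\end{proof}

\section{Discriminants of rank $2$ flat bundles}

\subsection{Discriminants of tautological bundles}

\begin{proposition}\label{taut}
Conjecture \ref{BB} implies that $\Delta(W_\sigma)=0$ in $\CH^2(\cM)_\QQ$ for every
tautological bundle $W_\sigma$ on a polydisk Shimura stack $\cM=\cM(P,\Phi)$.
\end{proposition}

\begin{proof}
We may assume that $n=\dim\cM\ge1$. Choose a totally real extension $F'/F$ of degree $4$, for
example by adjoining the square roots of two suitable primes. Put
$$L'=L\otimes_FF',\qquad P'=P\otimes_{\cO_L}\cO_{L'},$$
let $\Phi'$ be the sesquilinear extension of $\Phi$, and let $\cM'=\cM(P',\Phi')$. There are
four real places of $F'$ over each real place of $F$, so $\dim\cM'=4n\ge4$.

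Tensor the universal variation of Hodge structure on $\cM$ with $\cO_{L'}$ over $\cO_L$; in other
words, form the abelian scheme $A\otimes_{\cO_L}\cO_{L'}$. For each $\tau:L'\to\CC$, the
$\tau$-component of the result, with its Hodge filtration and hermitian form, is the
$\tau|_L$-component of the original variation. So the new variation is polarized by $\Phi'$,
and it defines a morphism $j:\cM\to\cM'$. If $\sigma'$ extends $\sigma$ to $L'$, then
$$W_\sigma\simeq j^*W_{\sigma'}.$$

Since $W_{\sigma'}$ is flat, Chern--Weil theory shows that $\Delta(W_{\sigma'})$ vanishes in
the last group of the exact sequence
$$H^3(\cM',\CC)\to H^4_\cD(\cM',\QQ(2))\to H^4(\cM',\QQ(2))$$
(see \cite[Section 2]{EV}). The first group is zero by Lemma \ref{betti}, so
$\Delta(W_{\sigma'})$ vanishes in the middle group. This class is defined over $\Qbar$, and
Conjecture \ref{BB} gives $\Delta(W_{\sigma'})=0$ in $\CH^2(\cM')_\QQ$. Now pull back by $j$.
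\end{proof}

\begin{remark}
This is our only use of Conjecture \ref{BB}. We need it only for $i=2$ and in dimension at
least $4$, where it says that homologically trivial codimension $2$ cycles over $\Qbar$ are
torsion.
\end{remark}

\subsection{Discriminants of big representations}

\begin{proposition}\label{single}
Let $\rho:\pi_1(X)\to\GL(2,\CC)$ be big and quasi-unipotent at infinity. Then Conjecture
\ref{BB} implies that $\Delta(V_\rho)=0$ in $\CH^2(X)_\QQ$.
\end{proposition}

\begin{proof}
The group $\Hom(\pi_1(X),\CC^*)$ is the product of a torus and a finite group. So we can write
$\det\rho=\chi^2\psi$ with $\psi$ of finite order. Let $X'\to X$ be the finite \'etale cover
defined by $\ker\psi$, and let
$$\rho':\pi_1(X')\to\SL(2,\CC)$$
be the restriction of $\rho\otimes\chi^{-1}$. It is quasi-unipotent at infinity, because
$\chi$ sends boundary loops to roots of unity. It is also big: twisting does not affect the
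criterion of Lemma \ref{trace}, and passing to a subgroup of finite index does not change the
identity component of the Zariski closure. The class $\Delta(V_{\rho'})$ is the pull-back of
$\Delta(V_\rho)$, so it suffices to show that it is torsion.

Apply Theorem \ref{CS} to $\rho'$. In case (1), a connected component of $X'\times_YC$ is a
finite \'etale cover of $X'$ on which $V_{\rho'}$ becomes the pull-back of a vector bundle on
$C$. The assertion follows from $\CH^2(C)=0$. In case (2), $V_{\rho'}$ is a pull-back of some
$W_\sigma$, and the assertion follows from Proposition \ref{taut}.
\end{proof}

\subsection{Discriminants in families}

Theorems \ref{main} and \ref{main2} follow from the next statement by taking $X$ projective
and $S^\circ=S$. Its first part is \cite[Theorem 2.10]{La}.

\begin{theorem}\label{families}
Let $(V,\nabla)$ be a family of rank $2$ flat bundles on a smooth quasi-projective variety $X$,
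parametrized by a variety $S$. Suppose that the members over the complex points of a dense open
subset $S^\circ\subset S$ have regular singularities and are quasi-unipotent at infinity.
Suppose also that the monodromy is big at some $s_0\in S(\CC)$.
\begin{enumerate}
\item Under Conjecture \ref{BB}, a single integer $N>0$ annihilates
$\Delta(V_s)\in\CH^2(X_{k(s)})$ for all points $s$ of the scheme $S$.
\item Unconditionally, $\Delta(V_s)=\Delta(V_{s_0})$ in $\CH^2(X)$ for all $s\in S(\CC)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{single} we may assume that $\dim S\ge1$. Fix $s\in S(\CC)$. By Chow's
lemma and Bertini's theorem, there is a smooth curve $T$ with a morphism $T\to S$ whose image
contains $s_0$ and $s$ and meets $S^\circ$. Let $Z\in\CH^2(X\times T)$ be the discriminant of
the pull-back of $V$. By Corollary \ref{countable}, for all but countably many $t\in T(\CC)$ we
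have
\begin{equation}\label{generic}
Z_t=\Delta(V_{\rho_t}),\quad\text{with $\rho_t$ big and quasi-unipotent at infinity.}
\tag{$*$}
\end{equation}

(1) By Proposition \ref{single}, the classes \eqref{generic} are torsion. By Lemma
\ref{spread}(2), $Z_t$ is then one and the same torsion class for all $t$. Hence
$\Delta(V_{s_0})$ is torsion and equal to $\Delta(V_s)$. Since $s$ was arbitrary, the order
of $\Delta(V_{s_0})$ annihilates $\Delta(V_s)$ for all $s\in S(\CC)$. This already proves
Theorem \ref{main}.

To include non-closed points, note that Lemma \ref{spread}(1) now applies to every smooth
locally closed subvariety of $S$. By noetherian induction, $S$ is a finite union of smooth
locally closed subvarieties $S_j$ for which $\Delta(V|_{X\times S_j})$ is torsion. Take for $N$
the product of the orders of these classes.

(2) Let $\rho$ run over all big representations that are quasi-unipotent at infinity. We claim
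that the classes $\Delta(V_\rho)$ form a countable subset of $\CH^2(X)_\QQ$. Indeed, construct
$(X',\rho')$ as in the proof of Proposition \ref{single}. This pair determines the class. In
case (1) of Theorem \ref{CS} we showed, without the conjecture, that the class is zero. In case
(2), $\rho'$ is conjugate to a representation over $\Qbar$. There are only countably many such
pairs up to isomorphism, because $\pi_1(X)$ is finitely generated.

By the claim and \eqref{generic}, there is $z\in\CH^2(X)$ such that $Z_t-z$ is torsion for
uncountably many $t$. Lemma \ref{spread}(2), applied to $Z-z\times[T]$, gives
$\Delta(V_s)=\Delta(V_{s_0})$.
\end{proof}

\end{document}
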